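\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{defi}[propo]{Definition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathop{\rm Irr}\nolimits}
\newcommand{\Out}{\mathop{\rm Out}\nolimits}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ld}{,\ldots ,}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title[The non-coprime $k(GV)$ problem]{Elements with a large fixed space and the non-coprime $k(GV)$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. Let $V$ be a finite faithful completely reducible module for a finite group $G$, and let $k(GV)$ be the number of conjugacy classes of the semidirect product. The non-coprime $k(GV)$ problem asks when $k(GV)$ can exceed $|V|$. We prove that, with finitely many exceptions, the only primitive linear groups for which this happens are the groups $GL(d,q)$, $d\geq 2$, on their natural modules. For all completely reducible modules of order $p^n$, with $p$ larger than an absolute constant, we obtain the sharp bounds $k(GV)\leq (p^2+p-1)^{n/2}$ and $k(G)<|V|$. For such $p$ we also show that $k(GV)\leq |V|$ unless a summand of $V$ is induced from a natural module.

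\section{Introduction}

Let $V$ be a vector space of order $p^n$, where $p$ is a prime, and let $G\leq GL(V)$. We write $GV$ for the corresponding affine group, and $k(X)$ for the number of conjugacy classes of a finite group $X$. The $k(GV)$ theorem asserts that $k(GV)\leq |V|$ if $p$ does not divide $|G|$. It is equivalent to Brauer's $k(B)$ conjecture for $p$-solvable groups. Robinson and Thompson \cite{RT} proved it for all large $p$, and the last case was settled in \cite{GMRS}.

If $p$ divides $|G|$, one has to assume that $V$ is completely reducible, as a unipotent group may have about $p^{n^2/4}$ classes. Even then the inequality can fail: $AGL(2,p)$ has $p^2+p-1$ classes. The problem of describing the irreducible groups with $k(GV)>|V|$, and of finding the correct bound, is known as the non-coprime $k(GV)$ problem; see Guralnick and Tiep \cite{GT}.

Our approach is suggested by the work of Di Martino and Zalesski \cite{DZ} on almost cyclic matrices, that is, matrices similar to the direct sum of a scalar matrix and a cyclic one. Their guiding principle is that an element with a large eigenspace severely restricts an irreducible group containing it. They make this precise by generating the group with a few conjugates of the element \cite[Lemma 2.11]{DZ}, a device found earlier in \cite{HLS,GS}. They also exploit the coincidences among the eigenvalues of a tensor product \cite[Lemmas 2.2 and 2.3]{DZ}. Now $k(GV)$ is a sum over commuting pairs in $G$, in which elements with a large fixed space have the largest weight. We use generation by conjugates to show that a primitive group has very few such elements (Proposition \ref{few}). In bounded dimension more is needed. There we show that a large value of $k(GV)$ produces an almost cyclic element of nearly maximal order, and that this element identifies the group (Proposition \ref{bounded}).

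We summarize what was known. Kov\'acs and Robinson \cite{KR} proved that $k(GV)\leq C^n|V|$ for $p$-solvable completely reducible $G$, with $C$ an absolute constant. Liebeck and Pyber \cite{LP} proved that $k(G)\leq |V|^{10}$ for every completely reducible $G$. Guralnick and Tiep \cite{GT} treated almost quasi-simple groups. Guralnick and Mar\'oti \cite{GM} showed that $k(GV)\leq |V|$ if $|V|$ is large and $G$ is primitive with nilpotent generalized Fitting subgroup. Fulman and Guralnick \cite{FG2} enumerated the classes of the affine classical groups. Keller \cite{Ke} studied imprimitive groups by counting the classes of the base group that are fixed by an element permuting the blocks, and we follow him in this. Full wreath products were considered by Garzoni and Gill \cite{GG} and, for semiprimitive top groups, by Hung, Mar\'oti and Mart\'inez \cite{HMM}.

\medskip
Our first theorem covers all primitive linear groups. Here `primitive' means irreducible over $\FF_p$ and preserving no proper direct sum decomposition.

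\begin{theo}\label{mt1}
There is an absolute constant $c$ with the following property. Let $|V|>c$, and let $G\neq 1$ be a primitive subgroup of $GL(V)$, or a subnormal subgroup of such a group. Then one of the following holds:

\medskip
$(1)$ $k(GV)\leq \frac45|V|$;

\medskip
$(2)$ $|V|=q$, $G=GL(1,q)$ and $k(GV)=|V|$;

\medskip
$(3)$ $|V|=q^d$ with $d\geq 2$, $G=GL(d,q)$ and $|V|<k(GV)<\frac{q}{q-1}|V|$.
\end{theo}

Every completely reducible module has a {\it primitive decomposition} $V=W_1\oplus\cdots\oplus W_m$. By this we mean that $G$ permutes the $W_i$, and that the stabilizer of $W_i$ induces a primitive group $L_i$ on $W_i$. We call $W_i$ {\it natural} if $|W_i|=q^d$ and $GL(d,q)\leq L_i\leq \Gamma L(d,q)$ for some $q$ and some $d\geq 2$. Set $\mu_i=k(AGL(d,q))$ in this case, and $\mu_i=|W_i|$ otherwise.

\begin{theo}\label{mt2}
There is an absolute constant $c$ with the following property. Let $G\leq GL(V)$ have a primitive decomposition $V=W_1\oplus\cdots\oplus W_m$ with $|W_i|>c$ for all $i$. Then
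$$k(GV)\leq \prod_{i=1}^m\mu_i\qquad{\rm and}\qquad k(G)\leq \prod_{i=1}^m(|W_i|-1).$$
In particular, $k(GV)\leq |V|$ if no $W_i$ is natural.
\end{theo}

Nothing is assumed about $m$, or about the way $G$ permutes the summands. The first bound is attained by direct products of groups $GL(d_i,q_i)$, and the second by those with all $d_i=1$.

\begin{corol}\label{mc}
There are absolute constants $c$ and $C$ such that the following holds for every completely reducible $G\leq GL(V)$ with $|V|=p^n$.

\medskip
$(1)$ $k(GV)\leq C^m|V|$, where $m\leq n$ is the length of a primitive decomposition. In particular, $k(GV)\leq C|V|$ for all primitive $G$.

\medskip
$(2)$ If $p>c$, then $k(GV)\leq (p^2+p-1)^{n/2}$ and $k(G)<|V|$.

\medskip
$(3)$ If $p>c$ and $G$ is $p$-solvable, then $k(GV)\leq |V|$.
\end{corol}

The first bound in (2) is attained by $GL(2,p)^{n/2}$. Furthermore, the irreducible group $GL(2,p)\wr C_m$ has $k(GV)\geq (p^2+p-1)^m/m$, so an exponential factor in (1) cannot be avoided.

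We do not compute $c$. Thus the finitely many primitive exceptions are not listed, and for modules induced from primitive modules of order at most $c$ we prove only Corollary \ref{mc}(1). The proofs use the classification of finite simple groups, but not the coprime $k(GV)$ theorem.

\medskip
NOTATION

\medskip
Logarithms are to base $2$. If $g$ acts on a group $Y$ as an automorphism, $k_g(Y)$ is the number of $g$-invariant conjugacy classes of $Y$. For a finite vector space $W\neq 0$, a subgroup $N$ of $GL(W)$ and $x\in GL(W)$ we set
$$\phi(N,W)=\frac{k(NW)}{|W|},\qquad \rho(x)=\frac{\log|[W,x]|}{\log |W|}.$$
As $|[W,x]|=|W:C_W(x)|$, the number $\rho(x)$ is the relative codimension of the fixed space of $x$.

For a group of Lie type, $\mathbf S$ is the associated simply connected algebraic group, $F$ is the Steinberg endomorphism, $r$ is the rank of $\mathbf S$, and $q_0$ is the absolute value of the eigenvalues of $F$ on the weight lattice. The Tits group is counted as sporadic. Unless stated otherwise, the constants implied by $O(\ )$ are absolute, and $o(1)$ tends to $0$ as $|W|\to\infty$.

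\section{Preliminaries}

We begin with some standard facts on class numbers.

\begin{lemma}\label{count}
Let $X$ be a finite group, $H\leq X$, $Y\trianglelefteq X$, $P=X/Y$ and $g\in X$. Then the following holds:

$(1)$ $k(X)\leq k(Y)k(P)$, and $k(H)/|X:H|\leq k(X)\leq |X:H|\,k(H)$.

$(2)$ $k_g(Y)$ is the number of $g$-invariant irreducible characters of $Y$. It is also the number of $Y$-orbits on $gY$, and the mean value of $|C_Y(x)|$ for $x\in gY$.

$(3)$ If $Y_1\trianglelefteq Y$ is $g$-invariant, then $k_g(Y)\leq k_g(Y/Y_1)\cdot\max_{x\in gY}k_x(Y_1)$.

$(4)$ $k(X)\leq |P|^{-1}\sum\min\{k_a(Y),k_b(Y)\}$, where the sum is over the commuting pairs $(a,b)$ in $P$. In particular, if $P\neq 1$, then
$$k(X)\leq k(Y)/|P|+|P|\max_{a\neq 1}k_a(Y).$$
\end{lemma}

Proof. For (1), see \cite{Ga}. The first claim in (2) is Brauer's permutation lemma, and the others follow by counting the commuting pairs in $gY\times Y$. For (3), note that the $Y$-orbits on $gY$ above a given orbit on $gY/Y_1$ all meet one and the same coset $xY_1$. Finally, by \cite{Ga}, at most $k(P_\theta)$ irreducible characters of $X$ lie above the orbit of $\theta\in\Irr Y$. Hence $k(X)\leq |P|^{-1}\sum_\theta |P_\theta|k(P_\theta)$. As $|P_\theta|k(P_\theta)$ is the number of commuting pairs fixing $\theta$, we get (4). \eop

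By Clifford theory, $k(NW)=\sum k(N_\lam)$, where $\lam$ runs over representatives of the $N$-orbits on $\Irr W$. We shall also need a formula in terms of elements.

\begin{lemma}\label{pairs}
Let $N\leq GL(W)$, and let $g\in GL(W)$ normalize $N$. Then
\begin{equation}\label{e1}
k_g(NW)=\frac1{|N|}\sum_{x\in gN}\ \sum_{y\in C_N(x)}\big|W:[W,x]+[W,y]\big|.
\end{equation}
Consequently, if $\gamma>0$ and $X_\gamma=\{x\in N:\rho(x)<\gamma\}$, then
\begin{equation}\label{e2}
\phi(N,W)\leq \frac{|X_\gamma|^2}{|N|}+\frac{k(N)}{|W|^{\gamma}}.
\end{equation}
Furthermore, let $\sigma(N)=\sum|[W,x]|^{-1}$, where $x$ runs over representatives of the non-identity classes of $N$. Then
\begin{equation}\label{e3}
\phi(N,W)\leq |N|^{-1}+2\sigma(N).
\end{equation}
\end{lemma}

Proof. The $NW$-orbits on $gNW$ above the $N$-orbit of $x\in gN$ correspond to the $C_N(x)$-orbits on $W/[W,x]$. The orbit counting lemma gives (\ref{e1}). Now let $g=1$. There are $|N|k(N)$ commuting pairs, and each pair outside $X_\gamma\times X_\gamma$ contributes at most $|W|^{1-\gamma}$ to the sum. This gives (\ref{e2}). For (\ref{e3}), estimate separately the pair $(1,1)$, the pairs with $x\neq 1$, and the pairs with $y\neq 1$. \eop

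The next lemma is the form in which we use the idea of \cite[Lemma 2.11]{DZ}.

\begin{lemma}\label{rho}
The function $\rho$ is invariant under conjugation and inversion, and $\rho(xy)\leq\rho(x)+\rho(y)$. In particular, $\rho([x,y])\leq 2\rho(x)$. If $\langle x_1\ld x_m\rangle$ contains a subgroup $S$ with $[W,S]=W$, then $\rho(x_1)+\cdots+\rho(x_m)\geq 1$.
\end{lemma}

Proof. This follows from $[W,\langle x_1\ld x_m\rangle]=\sum_i[W,x_i]$. \eop

The remaining statements of this section are quoted from the literature.

\begin{propo}\label{LP} {\rm (Liebeck and Pyber \cite{LP})}
A permutation group of degree $m$ has at most $2^{m-1}$ conjugacy classes. A completely reducible subgroup of $GL(n,q)$ has at most $q^{10n}$ conjugacy classes.
\end{propo}

\begin{propo}\label{FG} {\rm (see Fulman and Guralnick \cite{FG})}
We have $k(GL(n,q))<q^n$, and $k(T)=O(q_0^r)$ for every simple group $T$ of Lie type. The isometry group of a non-degenerate symplectic, unitary or orthogonal space of order $q^n$ has $O(q^{n/2})$ classes.
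\end{propo}

\begin{propo}\label{simple}
Let $T$ be a non-abelian finite simple group.

\medskip
$(1)$ {\rm (\cite{AG}, \cite[\S 5.1]{KL})} $T$ is generated by two elements, and $|\Out T|=O(\log|T|)$.

\medskip
$(2)$ {\rm (Guralnick and Saxl \cite{GS})} For each $r_0$ there is $\alpha$ such that, if $T$ is sporadic, alternating of degree at most $r_0$, or of Lie type of rank at most $r_0$, then $T$ is generated by $\alpha$ conjugates of any non-identity element.

\medskip
$(3)$ {\rm (Liebeck and Shalev \cite{LS})} There is an absolute constant $c_0$ such that $\mathcal C^m=T$ for every non-identity class $\mathcal C$ of $T$ and every integer $m\geq c_0\log|T|/\log|\mathcal C|$.

\medskip
$(4)$ Suppose that $T$ is not of Lie type in characteristic $p$, and has a non-trivial projective representation of degree at most $d$ in characteristic $p$. Then $|T|$ is bounded in terms of $d$, and $k(T)\leq 2^{O(\sqrt d)}$.
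\end{propo}

Item (4) follows from the lower bounds for degrees in \cite[\S 5.3]{KL}. These give $q_0^r=O(d)$ for groups of Lie type, and $n=O(d)$ for $A_n$, which has $2^{O(\sqrt n)}$ classes.

\begin{propo}\label{stein} {\rm (see \cite[\S\S 5.1 and 5.4]{KL})}
Let $S$ be a quasi-simple group of Lie type in characteristic $p$, of sufficiently large order. Then $S$ is a quotient of $\mathbf S^F$, and the following holds:

\medskip
$(1)$ {\rm (Steinberg)} Every non-trivial irreducible $\overline{\FF}_pS$-module is a tensor product of $j\geq1$ Frobenius twists of non-trivial restricted irreducible $\mathbf S$-modules. If it can be realized over $\FF_q$, then $q_0\leq q^j$.

\medskip
$(2)$ A non-trivial restricted irreducible $\mathbf S$-module has dimension at least $r+1$, with equality only for the natural module of type $A_r$ and its dual. If $r$ is large and the dimension is less than $r^2/4$, then it is the natural module of a classical group or its dual.
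\end{propo}

\section{Elements with a large fixed space in primitive groups}

In this Section $L$ is a primitive subgroup of $GL(W)$, and $N$ is a subnormal subgroup of $L$. The notation fixed here remains in force in Section 5.

Let $K$ be a subfield of ${\rm End}(W)$ normalized by $L$, of largest possible order $q=p^f$. Set
$$d=\dim_KW,\qquad Z=K^\times,\qquad Z_0=N\cap Z,\qquad L_0=LZ\cap GL(d,q).$$
Thus $LZ$ is a primitive subgroup of $\Gamma L(d,q)$. Let $R$ be the Fitting subgroup of $L_0$. The groups $L$ and $L_0$ have the same components $S_i$. Let $E$ be their product, and set $T_i=S_i/Z(S_i)$. Since $N$ is subnormal, each $S_i$ is either contained in $N$ or centralized by $N$. We write $E(N)$ for the product of those contained in $N$.

\begin{defi}
We say that $N$ is of linear type if $SL(d,q)\leq N$. This includes the case $d=1$.
\end{defi}

The following lemma is standard Clifford theory (compare \cite[Lemma 3.9]{DZ}).

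\begin{lemma}\label{struct}
$(1)$ $Z(R)=Z$, $R'\leq Z$ and $C_{L_0}(RE)=Z$.

$(2)$ For any product $S$ of components, $W$ is a direct sum of copies of one absolutely irreducible $KS$-module. If $d_i$ is the dimension of this module for $S=S_i$, then $\prod d_i\leq d$. In particular, $[W,S_i]=W$, and there are at most $\log d$ components.

$(3)$ $|N:Z_0E(N)|\leq (2d\log q)^{O(\log 2d)}$.
\end{lemma}

Proof. Let $Y$ be a normal subgroup of $LZ$ with $Z\leq Y\leq L_0$. By primitivity $W$ is a homogeneous $\FF_pY$-module, so the algebra spanned by $Y$ is simple. Its centre is a field containing $K$ and normalized by $L$, and hence equals $K$. Thus $Y$ spans a full matrix algebra over $K$. In particular, $Y=Z$ if $Y$ is abelian.

It follows that $Z(R)=Z$. Also, $R$ has class at most $2$, as otherwise its lower central series would have a non-central abelian term. Since $RE$ is the generalized Fitting subgroup of $L_0$, we get (1). Taking $Y=ZE$, and recalling that $E$ is a central product of the $S_i$, we get (2).

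The group $R$ acts by conjugation on representatives of the cosets of $Z$ in $R$ through pairwise distinct linear characters. So these representatives are linearly independent over $K$, and $|R:Z|\leq d^2$. Hence $R$ has at most $(d^2)^{1+2\log d}$ automorphisms trivial on $Z$. An element of $L_0$ that centralizes $R$ and is inner on $E$ lies in $ZE$. As $|\Out T_i|=O(d^2\log q)$ and $|LZ:L_0|\leq\log q$, the bound in (3) holds for $|LZ:ZE|$. Finally, $N\cap ZE=Z_0E(N)$, because $N$ centralizes the components it does not contain. \eop

\begin{propo}\label{few}
There is an absolute constant $\gamma>0$ such that $N$ has at most $|N|^{1/4}$ elements $x$ with $\rho(x)<\gamma$. Consequently,
$$\phi(N,W)\leq |N|^{-1/2}+k(N)|W|^{-\gamma}.$$
\end{propo}

Proof. Choose $r_0$ so that $k(T)|\Out T|\leq|T|^{1/8}$ whenever $T$ is alternating of degree greater than $r_0$, or of Lie type of rank greater than $r_0$. This is possible by Propositions \ref{FG} and \ref{simple}(1). Call these simple groups large, and the others small. With $\alpha$ and $c_0$ as in Proposition \ref{simple}, set
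$$\gamma=\min\Big\{\frac1{2\alpha},\ \frac{1}{8(8c_0+1)}\Big\},\qquad X=\{x\in N:\rho(x)<\gamma\}.$$
Note that $\gamma<1/8$. We use Lemma \ref{rho} throughout.

\medskip
(A) Every $x\in X$ centralizes $R$; in particular, $x\in L_0$.

Indeed, $\rho(z)=1$ for $1\neq z\in Z$. If $y\in R\setminus Z$, then some commutator of $y$ with an element of $R$ lies in $Z\setminus\{1\}$, so $\rho(y)\geq 1/2$. For $y\in R$ we have $[x,y]\in R$ and $\rho([x,y])<1/4$. Hence $[x,y]=1$.

\medskip
(B) Every $x\in X$ normalizes every component $S$.

Write $S=\langle a,b\rangle$, and suppose that $S^x\neq S$. Then $S^x$ centralizes $S$, so $[x,a]$ and $[x,b]$ act on $S$ as $a$ and $b$ do. Furthermore, $[[x,a],b]=[a,b]$ is a non-central element of $S$. So these three elements generate a group containing $S$. This gives $1\leq(2+2+4)\rho(x)$, a contradiction.

\medskip
(C) The elements of $X$ induce at most $|T|^{1/4}$ automorphisms on $T=S/Z(S)$.

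Suppose first that $T$ is small. If $x\in X$ acts non-trivially on $T$, then $[x,s]\notin Z(S)$ for some $s\in S$. So $\alpha$ conjugates of $[x,s]$ generate $S$, and $1\leq 2\alpha\rho(x)$, which is false. Thus only the identity is induced.

Now let $T$ be large, and let $x,x'\in X$ have the same image in $\Out T$. Then $h=x^{-1}x'=su$, where $s\in S$ and $u$ centralizes $S$. Let $\mathcal C$ be the class of the image of $s$ in $T$, and suppose that $|\mathcal C|>|T|^{1/8}$. By Proposition \ref{simple}(3), $\mathcal C^m=T$ for some $m\leq 8c_0+1$. So there are $z_0,z_1,z_2\in Z(S)$ such that each of $z_0u^m$, $az_1u^m$, $bz_2u^m$ is a product of $m$ conjugates of $h$. Then $az_1z_0^{-1}$ and $bz_2z_0^{-1}$ are products of $2m$ conjugates of $h^{\pm1}$, and they generate $S$. Hence $1\leq 4m\rho(h)<8m\gamma\leq 1$, which is absurd. Therefore $|\mathcal C|\leq|T|^{1/8}$. It follows that $X$ induces at most $|\Out T|\,k(T)\,|T|^{1/8}\leq|T|^{1/4}$ automorphisms.

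\medskip
Suppose that $x,x'\in X$ induce the same automorphism on $T_i$ for every $S_i\leq N$. Then $x^{-1}x'\in C_{L_0}(RE)=Z$ and $\rho(x^{-1}x')<1$, so $x=x'$. Thus $|X|\leq\prod_{S_i\leq N}|T_i|^{1/4}\leq|N|^{1/4}$. The last assertion follows from (\ref{e2}). \eop

\section{Some classical groups on their natural modules}

Proposition \ref{few} gives nothing when $k(N)$ is a large power of $|W|$, as it is for the classical groups on their natural modules. In this Section we estimate these groups directly. More precise results for several of them are in \cite{GT,GM,FG2}. We include short proofs of the versions we need.

\begin{lemma}\label{linear}
Let $W=\FF_q^d$ and $SL(d,q)\leq N\leq\Gamma L(d,q)$, where $d\geq1$.

$(1)$ If $N=GL(d,q)$, then $k(NW)=|W|$ for $d=1$, and $|W|<k(NW)<\frac q{q-1}|W|$ for $d\geq2$.

$(2)$ If $1\neq N\neq GL(d,q)$, then $\phi(N,W)\leq\frac34+o(1)$.

$(3)$ If $N=SL(2,q)$, then $k(NW)=O(q)$.
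\end{lemma}

Proof. Let $D$ be the group of determinants of $N\cap GL(d,q)$, and set $e=|\FF_q^\times:D|$. For $j\geq1$, let $H_j=\{x\in GL(j,q):\det x\in D\}$, so that $H_d=N\cap GL(d,q)$. For $j\geq2$ the group $H_j$ is transitive on the non-trivial characters of $\FF_q^j$, with stabilizer $H_{j-1}\FF_q^{j-1}$. For $j=1$ it has $e$ regular orbits on them. Hence
\begin{equation}\label{e4}
k(H_dW)=e+\sum_{j=1}^dk(H_j).
\end{equation}
Counting characteristic polynomials gives $k(GL(j,q))\geq q^j-q^{j-1}$, with equality only for $j=1$. As $k(GL(j,q))<q^j$, item (1) follows.

Next we estimate $k(H_j)$. Each $GL(j,q)$-invariant irreducible character of $H_j$ has $e$ extensions, so $H_j$ has at most $q^j/e$ invariant classes. A class of $GL(j,q)$ splits into at most $j$ classes of $H_j$. If $x$ has an elementary divisor $\pi^b$, with $\pi$ irreducible, then every $b$-th power in $\FF_q^\times$ is the determinant of a matrix commuting with $x$. So if the class of $x$ splits, the exponents of its elementary divisors have a common divisor $b\geq2$. For a given $b$ there are $k(GL(j/b,q))\leq q^{j/2}$ such classes. Therefore $k(H_j)\leq q^j/e+j^2q^{j/2}$, and (\ref{e4}) yields
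\begin{equation}\label{e5}
k(H_dW)\leq\frac{q^{d+1}}{e(q-1)}+O(d^3q^{d/2})\qquad(d\geq2).
\end{equation}
This proves (3). It also proves (2) when $N=H_d$ and $d\geq2$, as then $e\geq2$ and $q\geq3$. If $N=H_1$, then $2\leq e\leq(q-1)/2$, so $k(NW)=e+(q-1)/e\leq(q+3)/2$.

Finally, suppose that $N\neq H_d$, so that $q\geq4$. Let $g\in N\setminus H_d$. Modulo $SL(d,q)$ we may take $g=\tau\cdot{\rm diag}(\delta,1\ld1)$, where $\tau$ is a field automorphism whose fixed field has order at most $\sqrt q$. Then $g$ acts on each $H_j$, and the correspondences leading to (\ref{e4}) are $g$-equivariant. At most $\sqrt q$ of the $e$ orbits are $g$-invariant. A $g$-invariant class of $H_j$ lies in a class of $GL(j,q)$ whose invariant factors are fixed by $\tau$, so $k_g(H_j)\leq jq^{j/2}$. Hence $k_g(H_dW)=O(d^2q^{d/2})$. Moreover, $\phi(H_d,W)\leq\frac43+o(1)$, by (\ref{e4}) and (\ref{e5}). As $2\leq|N:H_d|\leq\log q$, Lemma \ref{count}(4) gives $\phi(N,W)\leq\frac23+o(1)$. \eop

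\begin{lemma}\label{double}
Let $S=SL(d,q)$, $d\geq2$, with natural module $W$, and let $W'$ be the twist of $W$ by an automorphism of $S$. Then $k(S(W\oplus W'))=O(d^3q^{d+1})$. If $d=2$, then $k(S(W\oplus W'))=O(q^2)$.
\end{lemma}

Proof. Consider a class of $SW$ lying above $x\in S$. At most $|C_{W'}(x)|=|C_W(x)|$ classes of $S(W\oplus W')$ lie above it. There are two classes of $SW$ above $x=1$. So for $d=2$ we obtain at most $2q^2+qk(SW)=O(q^2)$ classes, by Lemma \ref{linear}(3).

In general, the $GL(d,q)$-class of $x$ is determined by the action of $x$ on $[W,x]$. Hence $S$ has at most $dq^s$ classes with $\dim[W,x]=s$. The centralizer of $x$ in $GL(d,q)$ induces a parabolic subgroup on $W/[W,x]$, and so has at most $d+1$ orbits there. Thus at most $(d+1)q$ classes of $SW$ lie above the class of $x$. The total is at most $\sum_{s=0}^d dq^s\cdot(d+1)q\cdot q^{d-s}$. \eop

\begin{lemma}\label{forms}
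Let $I$ be the isometry group of a non-degenerate symplectic, unitary or orthogonal space $U=\FF_q^n$, where $n$ is even if $U$ is orthogonal and $q$ is even. Then $k(IU)=O(nq^{n/2+1})$.
\end{lemma}

Proof. Let $a_n$ be the largest value of $k(IU)$ for given $n$ and $q$, with $a_0=1$. Identify $\Irr U$ with $U$ by means of the form. By Witt's theorem, $I$ has at most $q-1$ orbits on non-singular vectors. Their stabilizers are isometry groups in dimension $n-1$, or $Sp(n-2,q)\times C_2$. By Proposition \ref{FG}, these orbits and the zero vector contribute $O(q^{n/2+1})$. The non-zero singular vectors, if there are any, form one orbit. The stabilizer of such a vector has a normal subgroup of order at most $q$ whose quotient is an affine isometry group in dimension $n-2$. Thus $a_n\leq O(q^{n/2+1})+qa_{n-2}$, the last term being absent for $n=1$. The result follows. \eop

\section{Conjugacy classes in affine groups}

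We first show that a subnormal subgroup $N$ of a primitive group satisfies $\phi(N,W)\leq|N|^{-1/2}+o(1)$, unless it is of linear type. It suffices to prove this along sequences of triples $(L,N,W)$ with $|W|\to\infty$ in which either $d\to\infty$ or $d$ is constant, and we may pass to subsequences freely. These two cases occupy Subsections 5.1 and 5.2. Subsection 5.3 deals with elements that permute the summands of a decomposition.

\subsection{Primitive modules of large dimension}

\begin{propo}\label{large}
Suppose that $d\to\infty$ and that $N$ is not of linear type. Then $\phi(N,W)\leq|N|^{-1/2}+o(1)$.
\end{propo}

Proof. By Proposition \ref{few}, we may assume that $k(N)>|W|^{\gamma/2}$. By Lemmas \ref{struct}(3) and \ref{count}(1),
$$k(N)\leq|W|^{o(1)}\prod_{S_i\leq N}k(T_i).$$
Here $k(T_i)\leq q^{10d_i}$, by Proposition \ref{LP}. The components with $d_i\leq\sqrt d$ therefore contribute at most $q^{10\sqrt d\log d}=|W|^{o(1)}$, and there is at most one other component. So $N$ has a normal component $S$ such that $T=S/Z(S)$ satisfies
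\begin{equation}\label{e6}
k(T)\geq|W|^{\gamma/3}=q^{\gamma d/3}.
\end{equation}

By Proposition \ref{simple}(4), $T$ is of Lie type in characteristic $p$. Apply Proposition \ref{stein} to an irreducible $KS$-submodule of $W$. We get $(r+1)^j\leq d$, and $k(T)=O(q_0^r)=O(q^{jr})$. Hence $d=O(jr)$, by (\ref{e6}). For $j\geq2$, the relation $(r+1)^j=O(jr)$ bounds both $j$ and $r$, and hence $d$. So $j=1$, $d=O(r)$ and $r\to\infty$.

By Proposition \ref{stein}(2), $S$ can be identified with a classical group on its natural module $U=\FF_{q_1}^n$, in such a way that $W$ is a direct sum of $h$ copies of $U$ as an $\FF_pS$-module. Here $n\to\infty$. As $k(T)=O(|U|)$, inequality (\ref{e6}) shows that $h$ is bounded. Therefore
$$|N:S|\leq|GL(h,q_1)|\cdot|\Out T|=|U|^{o(1)}.$$
By Lemma \ref{count}(1), $\phi(N,W)\leq|U|^{o(1)}\phi(S,U')$ for every non-zero direct summand $U'$ of the $S$-module $W$.

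If $S$ is symplectic, unitary or orthogonal, it has index $O(q_1)$ in the isometry group. Then $\phi(S,U)\leq|U|^{-1/2+o(1)}$, by Lemma \ref{forms}. If $S=SL(n,q_1)$ and $h\geq2$, then $\phi(S,U\oplus U)\leq|U|^{-1+o(1)}$, by Lemma \ref{double}. In both cases $\phi(N,W)=o(1)$. Finally, if $S=SL(n,q_1)$ and $h=1$, then $K=\FF_{q_1}$ by Lemma \ref{struct}(2). So $N$ is of linear type, which was excluded. \eop

\subsection{Primitive modules of bounded dimension}

In the next proof the implied constants may depend on $d$. Note that $d\geq2$, as $N$ is not of linear type.

\begin{propo}\label{bounded}
Suppose that $d$ is constant, $q\to\infty$, and $N$ is not of linear type. Then $\phi(N,W)\leq|N|^{-1}+o(1)$.
\end{propo}

Proof. (A) Suppose first that $|N:Z_0|\leq q^{1/4}$. We estimate the contribution of a coset $xZ_0$ to $\sigma(N)$. If $x$ is $K$-linear, then at most $d$ elements of the coset fix a non-zero vector. So the contribution is at most $dq^{-1}+q^{1-d}$. Otherwise $x$ does not centralize $Z$, and so $\rho\geq1/2$ on the coset. Furthermore, the coset meets at most $|C_{Z_0}(x)|\leq\sqrt q$ classes, and its contribution is at most $q^{(1-d)/2}$. Hence $\sigma(N)=O(q^{-1/4})$, and the result follows from (\ref{e3}).

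\medskip
(B) Now let $|N:Z_0|>q^{1/4}$. We may assume that the number of components of $N$ is constant, and that the order of each is either bounded or tends to infinity. Let $S_1\ld S_m$ be those of the second kind. By Propositions \ref{simple}(4) and \ref{stein}, they are of Lie type in characteristic $p$ and of rank less than $d$. Set $M=Z_0S_1\cdots S_m$. Lemma \ref{struct}(3) gives $|N:M|=q^{o(1)}$, whence $m\geq1$ and $|M|\geq q^{1/5}$. As $\phi(N,W)\leq|N:M|\phi(M,W)$, it suffices by (\ref{e3}) to prove that $\sigma(M)=O(q^{-1/4})$.

The group $M$ is a quotient of $Z_0\times\prod\mathbf S_i^F$ by a subgroup of bounded order. Recall the following facts on $\mathbf S_i$ (see \cite[Chapter 3]{Ca} and \cite{LSe}). Every semisimple element of $\mathbf S_i^F$ lies in an $F$-stable maximal torus, and these tori form $O(1)$ classes under $\mathbf S_i^F$. The centralizer of such an element is connected reductive, and its group of $F$-fixed points has $O(1)$ unipotent classes. Let $A$ run over the images in $M$ of the groups $Z_0\times\prod\mathbf T_i^F$, where the $\mathbf T_i$ represent the classes of $F$-stable maximal tori. If $x$ has semisimple part $t$, then $[W,t]\subseteq[W,x]$. Hence
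$$\sigma(M)=O\Big(q^{-1}+\sum_A\ \sum_{1\neq t\in A}|[W,t]|^{-1}\Big),$$
where the first term accounts for the unipotent classes.

Fix $A$. It is an abelian $p'$-group, so $W$ is a direct sum of irreducible $KA$-modules $U_j$. If $a_j=\dim U_j$, then $A$ acts on $U_j$ through $\FF_{q^{a_j}}^\times$. For a non-empty set $J$ of indices, let $A_J$ be the subgroup acting trivially on all $U_j$ with $j\notin J$, and set $a_J=\sum_{j\in J}a_j$. The inner sum above is at most $\sum_J|A_J|q^{-a_J}$. Moreover, $|A_J|q^{-a_J}\leq|A_{\{j\}}|q^{-a_j}$ for $j\in J$. So we are done if $|A_{\{j\}}|\leq q^{a_j-1/4}$ for all $A$ and $j$.

\medskip
(C) Suppose that this fails, and let $t$ generate the offending cyclic group $A_{\{j\}}$. Set $a=a_j$. Then $t$ is almost cyclic. Its eigenvalues are $\lam,\lam^q\ld\lam^{q^{a-1}}$, together with $1$ repeated $d-a$ times, and
\begin{equation}\label{e7}
|t|=|\lam|>q^{a-1/4}.
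\end{equation}
We shall derive a contradiction. List the eigenvalues as $y_1=\lam,y_2\ld y_d$. We claim that
\begin{equation}\label{e8}
y_1^{c_1}\cdots y_d^{c_d}\neq1\quad\mbox{for all integers $c_i=O(1)$ with $c_1\neq0$.}
\end{equation}
Indeed, the product equals $\lam^b$, where $b\equiv c_1\pmod q$ and $b=O(q^{a-1})$. So $0<|b|<|\lam|$ for large $q$.

As $\lam$ is a simple eigenvalue, Lemma \ref{struct}(2) shows that $M$ is absolutely irreducible on $W$. If $t$ were a tensor product of two matrices of size greater than $1$ over $\overline K$, we would have $y_1y_2=y_3y_4$ after renumbering $y_2\ld y_d$. This is impossible by (\ref{e8}). Hence $m=1$ and, by Proposition \ref{stein}(1), $W\otimes_K\overline K$ is a Frobenius twist of a restricted module for $\mathbf S=\mathbf S_1$. Let $\omega_1\ld\omega_d$ be the weights of the latter module with respect to $\mathbf T_1$, listed with multiplicity. They can be ordered so that $y_i=z\,\omega_i(s)^{p^l}$ for fixed $z\in Z$, $s\in\mathbf T_1^F$ and $l\geq0$.

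\medskip
(D) The rank of $\mathbf S$ and the coefficients of the restricted highest weight are less than $d$. So there are $O(1)$ possibilities for the list of weights. Let $J$ be the set of indices $i$ such that $c_i=0$ in every integer relation $\sum_j c_j\omega_j=0$ with $\sum_j c_j=0$. An index outside $J$ occurs in such a relation with bounded coefficients. Hence $1\in J$, by (\ref{e8}).

The families $(\omega_i)_{i\in J}$ and $(\omega_i)_{i\notin J}$ are invariant under the Weyl group, so each has sum $0$. Thus
$$(d-|J|)\sum_{i\in J}\omega_i-|J|\sum_{i\notin J}\omega_i=0.$$
The coefficients here have sum $0$, and so $|J|=d$ by the definition of $J$. This means that the weights are affinely independent, whence $d\leq r+1$. By Proposition \ref{stein}(2), $S_1$ is $SL(d,q_0)$, or $SU(d,q_0)$ with $d\geq3$, in its natural representation up to an automorphism. Its trace field, of order $q_0$ or $q_0^2$ respectively, is contained in $K$. As $S_1\neq SL(d,q)$, we conclude that $q_0\leq\sqrt q$.

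If $a=d$, then $|t|\leq|A|\leq q(q_0+1)^{d-1}=O(q^{d-1/2})$, against (\ref{e7}). So $a<d$, and $\lam=\lam/1$ is a ratio of two eigenvalues of $t$. The set of such ratios is closed under taking $q_0$-th powers, since $t$ is a scalar multiple of an element of $S_1$. Hence $\lam^{q_0-u+v}=1$ for some $u,v\in\{0,1,q\ld q^{a-1}\}$. The exponent is non-zero modulo $q$, and its absolute value is at most $2q^{a-1/2}$. This again contradicts (\ref{e7}). \eop

\begin{corol}\label{nonlin}
If $N$ is not of linear type, then $\phi(N,W)\leq|N|^{-1/2}+o(1)$ and $k(N)=o(|W|)$, uniformly in $L$ and $N$.
\end{corol}

Proof. The first claim combines Propositions \ref{large} and \ref{bounded}. The second is trivial if $|N|\leq|W|^{1/2}$. Otherwise it follows from the first, as $k(N)\leq k(NW)$. \eop

\subsection{Imprimitive modules}

The base group of an imprimitive group need not be a direct product. The next result provides a saving for each summand that is moved, whatever the base group may be.

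\begin{propo}\label{cycle}
For every $\ep\in(0,1)$ there is $c(\ep)$ with the following property. Let $U=W_1\oplus\cdots\oplus W_\ell$, where $\ell\geq2$, and let $B\leq GL(W_1)\times\cdots\times GL(W_\ell)$. Let $g\in GL(U)$ normalize $B$ and permute the $W_i$ in a single cycle. Suppose that $|W_1|>c(\ep)$, and that the group induced by $B$ on $W_1$ is subnormal in a primitive group. Then
$$k_g(B)\leq k_g(BU)\leq(\ep|W_1|)^\ell.$$
\end{propo}

Proof. The first inequality follows by inflating characters. Let $N_i$ be the group induced by $B$ on $W_i$. These groups are conjugate under $\langle g\rangle$. Set $W=W_1$ and $N=N_1$, and use the notation of Section 3. Note that $d,f\leq\log|W|$.

\medskip
Case (i): $N$ is not of linear type.

No normal subgroup of $N$ is of linear type. So, by Corollary \ref{nonlin}, we may assume that $k(MW)\leq2|W|$ and $k(M)\leq\ep^2|W|/2$ for all $M\trianglelefteq N$. Let $B_i$ be the subgroup of $B$ acting trivially on all summands other than $W_i$, and set $Y=B_1W_1\times\cdots\times B_\ell W_\ell$. Every $x\in gBU$ permutes these factors cyclically, so $k_x(Y)\leq k(B_1W_1)\leq2|W|$. The group $BU/Y$ is a quotient of $B/B_1$. The latter has a normal series whose factors are isomorphic to normal subgroups of $N_2\ld N_\ell$. By Lemma \ref{count},
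$$k_g(BU)\leq2|W|\,(\ep^2|W|/2)^{\ell-1}\leq(\ep|W|)^\ell.$$

\medskip
Case (ii): $d=1$.

Let $x\in gB$ and $y\in C_B(x)$. Then $y$ is determined by its component $y_1\in N$, and $U/([U,x]+[U,y])$ is a quotient of $W/[W,y_1]$. So (\ref{e1}) gives
$$k_g(BU)\leq\sum_{y_1\in N}|C_W(y_1)|\leq q+fq\sqrt q.$$
This is at most $(\ep q)^\ell$ for large $q$.

\medskip
Case (iii): $N$ is of linear type and $d\geq2$.

Let $S_i\cong SL(d,q)$ be the special linear group in $N_i$, so that $|N_i:S_i|\leq qf$. As $|W|$ is large, $S_i$ is quasi-simple with trivial Schur multiplier. Let $D$ be the last term of the derived series of $B$, and set $B^*=B\cap\prod S_i$. Then $D\leq B^*$, and $D$ projects onto each $S_i$.

A subdirect product of non-abelian simple groups is a direct product of diagonal subgroups, and in particular is perfect. So $D$ and $B^*$ have the same image in $\prod S_i/Z(S_i)$, and $|B^*:D|\leq d^\ell$. Furthermore, there is a partition of the summands into $b$ parts, permuted cyclically by $g$, such that $D=D_1\times\cdots\times D_b$. Here $D_j$ maps isomorphically onto $S_i$ for $W_i$ in the $j$-th part, and acts trivially on the other summands.

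The group $B/B^*$ embeds in $\prod N_i/S_i$, so each $x\in gB$ has at most $qf$ fixed points on it. By Lemma \ref{count}(2),(3),
$$k_g(B/D)\leq d^\ell qf.$$
We also have $q\leq|W|^{1/2}$, and $k(S_1)\leq k(S_1W)\leq2|W|$ by Lemma \ref{linear}.

Suppose that $b\geq2$, and let $U_j$ be the sum of the summands in the $j$-th part. Every $x\in gBU$ permutes the direct factors $D_jU_j$ of $DU$ cyclically. So
$$k_x(DU)\leq k(D_1U_1)\leq|W|^{\ell/b-1}k(S_1W)\leq2|W|^{\ell/2}.$$
Hence $k_g(BU)\leq2d^\ell f|W|^{3\ell/4}$.

Suppose that $b=1$ and $\ell\geq3$. Then $k_g(B)\leq2d^\ell qf|W|$. As $|C_U(x)|\leq|W|$ for $x\in gB$, we get $k_g(BU)\leq2d^\ell f|W|^{5/2}\leq2d^\ell f|W|^{5\ell/6}$.

Finally, suppose that $b=1$ and $\ell=2$. Then $k_g(BU)\leq d^2qf\,k(DU)$. By Lemma \ref{double}, this is $O(fq^3)$ for $d=2$, and $O(d^5fq^{d+2})$ for $d\geq3$. Both are at most $|W|^{5/3+o(1)}$.

Thus $k_g(BU)^{1/\ell}\leq|W|^{5/6+o(1)}$ in all three situations, uniformly in $\ell$. \eop

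It remains to control the permutation group induced on the summands. For permutations $x,y$ we denote by ${\rm orb}(x,y)$ the number of orbits of $\langle x,y\rangle$.

\begin{lemma}\label{wreath}
Let $P$ be any permutation group of degree $m$, and let $a\geq16$ be an integer. Then $k(C_a\wr P)\leq a^m$. Equivalently,
$$\Phi(P):=\frac1{|P|}\sum_{x,y\in P,\ xy=yx}a^{{\rm orb}(x,y)-m}\leq1.$$
\end{lemma}

Proof. The equality $k(C_a\wr P)=a^m\Phi(P)$ is proved in the same way as (\ref{e1}). We use induction on $m$, the case $m=1$ being clear. If $P$ is intransitive, split the points into two non-empty invariant sets. Then $C_a\wr P$ is an extension of a wreath product on the first set by a wreath product on the second, and Lemma \ref{count}(1) applies.

So let $P$ be transitive with $m\geq2$, and let $H$ be a point stabilizer, acting on the other $m-1$ points. If we multiply each term of $\Phi(P)$ by the number of common fixed points of $x$ and $y$, we obtain $m|H|\Phi(H)/|P|=\Phi(H)\leq1$. Hence the pairs with at least two common fixed points contribute at most $1/2$ to $\Phi(P)$. For the other pairs, $m-{\rm orb}(x,y)\geq(m-1)/2$. By Proposition \ref{LP}, they contribute at most $k(P)\,4^{-(m-1)}\leq2^{-(m-1)}\leq1/2$. \eop

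\section{Proof of Theorems \ref{mt1} and \ref{mt2}}

{\bf Proof of Theorem \ref{mt1}}. Take $W=V$ and $N=G$ in Section 3. If $G$ is not of linear type, Corollary \ref{nonlin} gives $\phi(G,V)\leq2^{-1/2}+o(1)$. So (1) holds for large $|V|$. If $G$ is of linear type, the result follows from Lemma \ref{linear}. \eop

{\bf Proof of Theorem \ref{mt2}}. Take $c$ larger than the constant of Theorem \ref{mt1} and the constant $c(2^{-9})$ of Proposition \ref{cycle}. The preceding proof shows that, if a subnormal subgroup of $L_i$ is as in Theorem \ref{mt1}(3), then $W_i$ is natural with the same $d$ and $q$. Hence every subnormal subgroup $M$ of $L_i$ satisfies
\begin{equation}\label{e9}
k(MW_i)\leq\mu_i\qquad{\rm and}\qquad k(M)\leq|W_i|-1.
\end{equation}
For the second inequality we use $k(M)<k(MW_i)$ and $k(GL(d,q))<q^d$.

Let $B$ be the kernel of the action of $G$ on $\{W_1\ld W_m\}$, and set $P=G/B$. Let $g\in G$ move $s(g)$ summands, and let $U_1\ld U_u$ be the sums of the $W_i$ over the cycles of $g$. Let $B^{(j)}$ be the subgroup of $B$ acting trivially on $U_1\oplus\cdots\oplus U_j$. The groups $B^{(j)}(U_{j+1}\oplus\cdots\oplus U_u)$, for $0\leq j\leq u$, form a $g$-invariant normal series of $BV$. Its $j$-th factor is $M_jU_j$, where $M_j$ is the group induced by $B^{(j-1)}$ on $U_j$. The group induced by $M_j$ on a summand $W_i$ of $U_j$ is subnormal in $L_i$. Furthermore, up to an inner automorphism, an element of $gBV$ acts on $M_jU_j$ as an element of $gB$ does.

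Apply Lemma \ref{count}(3) to this series, using (\ref{e9}) for the cycles of length $1$ and Proposition \ref{cycle} for the others. Do the same for the series $B^{(j)}$ of $B$. As $2^{-9}|W_i|\leq2^{-8}(|W_i|-1)\leq2^{-8}\mu_i$, we obtain
$$k_g(BV)\leq2^{-8s(g)}\prod_i\mu_i\qquad{\rm and}\qquad k_g(B)\leq2^{-8s(g)}\prod_i(|W_i|-1).$$
For $x,y\in P$ we have $m-{\rm orb}(x,y)\leq2\max\{s(x),s(y)\}$. Therefore
$$\min\{k_x(BV),k_y(BV)\}\leq16^{{\rm orb}(x,y)-m}\prod_i\mu_i.$$
Now Lemma \ref{count}(4) and Lemma \ref{wreath}, with $a=16$, give $k(GV)\leq\prod\mu_i$. The same argument with $B$ in place of $BV$ gives the bound for $k(G)$. \eop

{\bf Proof of Corollary \ref{mc}}. There are only finitely many linear groups on spaces of order at most $c$. So, by Theorem \ref{mt1}, there is $C_1$ such that $k(MW)\leq C_1|W|$ for every subnormal subgroup $M$ of a primitive subgroup of $GL(W)$. The series used above, with $g=1$, gives $k(BV)\leq C_1^m|V|$. As $k(P)\leq2^{m-1}$, item (1) holds with $C=2C_1$.

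Let $p>c$, where $c\geq7$ is as in Theorem \ref{mt2}. Then that theorem applies to every primitive decomposition, and gives $k(G)<|V|$. Write $|W_i|=p^{n_i}$. We claim that $\mu_i\leq(p^2+p-1)^{n_i/2}$. This is clear if $W_i$ is not natural. If $W_i$ is natural and $n_i=2$, equality holds by (\ref{e4}). If $n_i\geq3$, then
$$\mu_i/p^{n_i}<p/(p-1)\leq(1+p^{-1}-p^{-2})^{3/2}.$$
This proves (2). Finally, $GL(d,q)$ is not $p$-solvable for $d\geq2$. So no $W_i$ is natural when $G$ is $p$-solvable, and (3) follows. \eop

\end{document}
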